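# A short proof of the analytic classification of saddle-node unfoldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau and Teyssier found complete moduli, under orbital equivalence and under conjugacy, for generic unfoldings of a planar saddle-node of codimension $k$. We give a short, self-contained proof of their theorem. A length–area estimate and the simple connectivity of a disc replace the Douady–Estrada–Sentenac theory, squid sectors and asymptotic homology. The proof also reduces the scaling ambiguity of the modulus to one holomorphic germ of the parameter.

## 1. Introduction

Fix $k\ge1$. For $\varepsilon\in\mathbb C^k$ put
$$P=P_\varepsilon(x)=x^{k+1}+\varepsilon_{k-1}x^{k-1}+\dots+\varepsilon_0 .$$
Let $\Sigma$ be the set of $\varepsilon$ for which the roots of $P$ are simple. A *prepared family* is a holomorphic germ $Z=UX$ at $(x,y,\varepsilon)=0$, where $U$ is a unit and
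$$X=P\,\partial_x+F\,\partial_y,\qquad F=PR_0(x,\varepsilon)+\lambda y+y^2R_2(x,y,\varepsilon),\qquad \lambda=1+a(\varepsilon)x^k .$$
Every generic unfolding of a saddle-node can be put in this form (§9). Let $Q$ be the remainder of $U|_{y=0}$ modulo $P$.

Two families are *conjugate* if a germ of biholomorphism $(x,y,\varepsilon)\mapsto(\Psi_\varepsilon(x,y),\tilde\varepsilon(\varepsilon))$ takes one to the other. They are *orbitally equivalent* if this holds up to multiplication by a unit. A *rotation* is a map $(x,y,\varepsilon_j)\mapsto(\sigma x,y,\sigma^{1-j}\varepsilon_j)$ with $\sigma^k=1$. It takes prepared families to prepared families.

### Known results

A single saddle-node was classified orbitally by Martinet and Ramis [MR], and under conjugacy by Meshcheryakova and Voronin [MV] (for $k=1$) and Teyssier [T1]. For unfoldings, Glutsyuk [G] treated part of the parameter space, and Rousseau [Ro] solved the orbital problem for $k=1$.

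The general classification is Theorems I and II of Rousseau and Teyssier [RT]; see also the exposition [T2]. In [RT2] they refined the construction, again using squid sectors, for families with an analytic centre manifold. Klimeš and Rousseau [KR] gave a self-contained proof of one ingredient, the existence and uniqueness of Kostov's normal form [K].

### The theorem

In §2 we define open subsets of $\Sigma$, called *cells*, which are invariant under real dilations of the roots. Finitely many cells cover $\Sigma$. Fix any finite open covering $(W_i)$ of $\Sigma$ near $0$ in which each $W_i$ lies in a chosen cell. The covering constructed in [RT] is of this kind.

For small $\varepsilon\in W_i$ we construct $2k$ sectorial first integrals $H_j^\pm$ and time functions $T_j^\pm$, with $j\in\mathbb Z/k$. Their transitions have the form
$$H_{j+1}^+=e^{2\pi ia/k}H_j^-+b_j,\qquad H_j^-=H_j^+e^{\phi_j(H_j^+)},\qquad T_j^+-T_j^-=\zeta_j(H_j^+),\tag{1}$$
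where $b_j\in\mathbb C$ and $\phi_j(0)=\zeta_j(0)=0$.

For orbital equivalence, the *formal invariant* is $a$ and the *modulus* is $\mu^i_\varepsilon=(b_j,\phi_j)_j$. For conjugacy, they are $(a,Q)$ and $\mu^i_\varepsilon=(b_j,\phi_j,\zeta_j)_j$. Multiplying the first integrals by $c\in\mathbb C^*$ changes the modulus to
$$c\cdot\mu=\big(cb_j,\ \phi_j(h/c),\ \zeta_j(h/c)\big)_j .$$

**Theorem.** (A) *The modulus is bounded and holomorphic for $h$ in a fixed disc and small $\varepsilon\in W_i$. As $\varepsilon\to0$ it has a limit independent of $i$.*

(B) *For prepared families $Z$ and $\tilde Z$, the following are equivalent.*

1. *They are orbitally equivalent (respectively, conjugate).*
2. *After a rotation of $\tilde Z$, the formal invariants agree, and there is a unit $c\in\mathbb C\{\varepsilon\}$ with $\tilde\mu^i_\varepsilon=c(\varepsilon)\cdot\mu^i_\varepsilon$ for all $i$ and all small $\varepsilon\in W_i$.*
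3. *After a rotation of $\tilde Z$, the formal invariants agree, and there is $\beta\ge1$ such that, for each $i$ and each small $\varepsilon\in W_i$, we have $\tilde\mu^i_\varepsilon=c\cdot\mu^i_\varepsilon$ for some number $c$ with $1/\beta\le|c|\le\beta$.*

In [RT] the scalings are functions $c^i$, holomorphic on $W_i$ and continuous and nonzero on its closure. That condition lies between 2 and 3, so the theorem contains Theorems I and II of [RT].

### What is new

The main contribution is the proof. It has four simplifications.

- One observation about Jordan curves (Lemma 1) yields both a length bound and a no-return property. No classification of phase portraits and no induction on clusters of roots is needed.
- We cut a fixed polygon along $2k$ orbits. The normalizing coordinate is one explicit integral, and the modulus records the jumps across the cuts.
- The vanishing of $H^1$ of the polygon replaces gate sectors, Lavaurs maps and their tree.
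- The invariance of the parameter follows from the finite-dimensional implicit function theorem, in place of the infinite descent of [RT, KR].

Conditions 2 and 3 are by-products. A scaling independent of $i$ was obtained in [RT2] for families with an analytic centre manifold. Condition 3 is an analogue of a theorem of Ribón [Ri] on one-parameter families of diffeomorphisms.

We keep several earlier ideas. The use of real orbits of $P\partial_x$ and their periods comes from [DES]. Tilting the time direction and integrating along leaves from the node come from [RT, T1]. The reductions in Lemma 7 follow [MR, T1], and the use of symmetries to glue in the parameter follows [MRR, RT]. No result from these papers is assumed.

## 2. Real orbits of $\omega P\partial_x$

Let $m=m(\varepsilon)$ be the largest modulus of a root of $P$. For $\varepsilon\in\Sigma$, a *period* is a sum $2\pi i\sum 1/P'(v)$ over a subset of the roots. The sum over all roots is $0$. Hence the integral of $dx/P$ along a Jordan curve, with either orientation, is a period. We call $\int|dx/P|$ *flat length*.

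Let $|\omega|=1$, $|\arg\omega|<\pi/4$ and $0<\delta<1$. The *cell* $W(\omega,\delta)$ is the set of $\varepsilon\in\Sigma$ such that
$$|\Pi-\omega t|>\delta t\quad\text{for every period }\Pi\text{ and every }t\ge(9m)^{-k}.\tag{2}$$
It is open and invariant under dilations and rotations.

Choose $2^{k+1}$ directions $\omega$, and take $\delta$ so small that the regions forbidden by (2) are pairwise disjoint. There are fewer than $2^{k+1}$ nonzero periods, so one of these regions contains none. Thus the corresponding cells cover $\Sigma$.

Fix a cell $W=W(\omega,\delta)$ and let $\varepsilon\in W\cup\{0\}$. An *orbit* is a real-time solution of $\dot x=\omega P(x)$. For $\varepsilon\in W$, every root $v$ is a sink or a source. Otherwise $\omega t$ would be a period for $t=2\pi/|P'(v)|\ge2\pi(2m)^{-k}$, contrary to (2).

**Lemma 1.** *Suppose that an orbit segment of duration $t>0$ and an arc $\gamma$ form a Jordan curve avoiding the roots. Then the flat length of $\gamma$ exceeds $\delta t$.*

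*Proof.* Suppose not. Then the curve has flat length at most $2t$, and $\Pi=\oint dx/P$ satisfies $|\Pi-\omega t|\le\delta t$. In particular $\Pi\ne0$. So $\varepsilon\neq0$, and the curve separates the roots and must meet the disc $|x|\le m$.

If it leaves the disc $|x|\le2m$, its flat length is at least $2m/(3m)^{k+1}$. If it does not, then $|P|\le(3m)^k|x-v|$ along it for an enclosed root $v$, and its flat length is at least $2\pi(3m)^{-k}$. In both cases $t\ge(9m)^{-k}$, contradicting (2). ∎

**Lemma 2.** *For $r\ge m$, the part of any orbit lying in $|x|\le r$ has Euclidean length at most $C(k,\delta)\,r$.*

*Proof.* Let $d(x)$ be the distance from $x$ to the roots. If $|x'-x|\le d(x)/(3k+3)$, then factoring $P$ gives $|P(x')/P(x)-1|\le\frac12$. Hence a nonconstant orbit extends holomorphically to the complex times
$$|z-t|\le\tau(t):=\frac{d(x(t))}{(6k+6)\,|P(x(t))|}.$$
It is injective on this disc, because $\operatorname{Re}\big(\dot x(z)/\dot x(t)\big)>0$ there.

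We claim that it is injective on the whole tube $\{t+is:|s|\le\delta\tau(t)/2\}$. Suppose $x(t_1+is_1)=x(t_2+is_2)$, with $t_1\ne t_2$ and $\tau(t_2)\le\tau(t_1)$. Then $x(t_2)$ lies on the transversal
$$\{x(t_1+is):|s|\le\delta\tau(t_1)\}.$$
Follow the orbit from $t_1$ towards $t_2$ until it first returns to this transversal. This takes time greater than $\tau(t_1)$. Closing up along the transversal contradicts Lemma 1, which proves the claim.

Let $L=\{t:|x(t)|\le r\}$. The part of the tube over $L$ is mapped into $|x|\le2r$ with Jacobian $|P|^2$. At $x(t+is)$, both $|P|$ and $d$ are within a factor $2$ of their values at $x(t)$. Therefore
$$\frac{\delta}{48(k+1)}\int_L|P|\,dt=\int_L\delta\tau\,\frac{|P|^2}{8d}\,dt\le\iint_{|x|\le2r}\frac{d\mathrm{Area}}{d(x)}\le6\pi(k+1)r .$$
The last step uses $1/d(x)\le\sum_v1/|x-v|$. ∎

In particular, every bounded half-orbit converges, necessarily to a root.

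## 3. The polygon and its tracks

Put $\xi=-x^{-k}$ and $\nu=2|\operatorname{Re}\xi|+|\operatorname{Im}\xi|$, and let
$$D=D_r=\{0\}\cup\{x:\nu\ge3r^{-k}\}.$$
This is a closed, star-shaped, curvilinear polygon. Its $4k$ sides lie in $r/3\le|x|<r$, and in the coordinate $\xi$ they are segments of slope $\pm2$. Its vertices are:

- $2k$ *corners*, where $\operatorname{Re}\xi=0$;
- $k$ *node tips* $p_j$, of argument $2j\pi/k$, where $\xi<0$;
- $k$ *saddle tips* $q_j$, of argument $(2j+1)\pi/k$, where $\xi>0$.

Call a boundary point an *entry point* if $\operatorname{Re}\xi\ge0$, and an *exit point* if $\operatorname{Re}\xi\le0$. Corners are both.

**Lemma 3.** *There is $M=M(k,\delta)$ such that, for $r\ge Mm$, the orbit of an entry point lies in the interior of $D$ for all $t>0$. The same holds for exit points and $t<0$.*

*Proof.* Choose $M_0$ so that $|P/x^{k+1}-1|\le1/20$ for $|x|\ge M_0m$, and take $M>3M_0$. In that region $\dot\xi=k\omega P/x^{k+1}$ satisfies $|\operatorname{Im}\dot\xi|<2\operatorname{Re}\dot\xi$ and $|\dot\xi|\le2k$.

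Starting from an entry point, $\operatorname{Re}\xi$ and $\nu$ therefore increase strictly until the orbit reaches $|x|=M_0m$. For $\varepsilon=0$ this never happens. Otherwise it takes time at least $\big((M_0m)^{-k}-3r^{-k}\big)/(2k)$.

The flat length of $\partial D$ is $O(r^{-k})$. For large $M$, a first return to $\partial D$ would thus contradict Lemma 1. Exit points are treated by reversing time. ∎

From now on $r\ge Mm$. The *forward track* of $x\in D$ is the following path in $D$. Follow the orbit of $x$. If it reaches an exit point, slide along that side to its corner, and then follow the orbit of the corner forever. The *backward track* is defined in the same way for $t\le0$, using entry points.

Parametrize tracks by flat length. On the sides $|\arg(dx/P)|\le\arctan2+\arcsin\frac1{20}<67^\circ$. Together with Lemma 2, this shows that every track satisfies
$$\dot x=w(t)P(x),\qquad|w|=1,\qquad\operatorname{Re}w\ge\tfrac13,\qquad\int|P|\,dt=O(r).\tag{3}$$

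The only ambiguity arises at a tip, where there are two sides to choose from. Call the backward orbit of $p_j$ a *node cut*, and the forward orbit of $q_j$ a *saddle cut*. The $2k$ cuts are disjoint by Lemma 3. Points of node cuts have two forward tracks, and points of saddle cuts have two backward tracks.

Orbits cross the sides transversally. An orbit passing near a corner stays close to the orbit of that corner, whether or not it is made to slide. Hence, where it is unique, a track depends continuously on $(x,\varepsilon,r)$, uniformly on bounded time intervals. On a cut, each of the two tracks is the limit of the tracks on one side.

For $\varepsilon\in W$ put
$$A=D\setminus(\text{sources and node cuts}),\qquad B=D\setminus(\text{sinks and saddle cuts}).$$
These sets are relatively open, and $A\cup B=D$. The forward track of $x\in A$ stays in $A$ and ends at a sink $v(x)$. The backward track of $x\in B$ stays in $B$ and ends at a source $u(x)$. Both $v(x)$ and $u(x)$ are locally constant.

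## 4. Integration along tracks

Let $Mm\le r\le r_0$ with $r_0$ small, and let $\Delta=\{|y|<r\}$. Implied constants are independent of $r$ and $\varepsilon$. A function on a set that is not open is called holomorphic if it extends holomorphically near each point.

A *lift* of a track is a solution of $\dot y=wF(x,y)$. On $D\times\Delta$ we have $\partial_yF=1+O(r)$ and $F(x,0)=O(|P|)=O(r^2)$. By (3), lifts therefore satisfy
$$\frac d{dt}|y_1-y_2|\ge\tfrac14|y_1-y_2|,\qquad\frac d{dt}|y|\ge\tfrac14|y|-C|P|.\tag{4}$$
This has three consequences.

**Invariant discs.** For some constant $C_0$, every disc $\Delta'=\{|y|<r'\}$ with $C_0r^2<r'\le r$ is invariant in backward time.

**The centre manifold.** Each forward track has exactly one lift that stays in $\Delta$. Indeed, by (4) the lifts with $y(t_1)=0$ converge as $t_1\to\infty$, with error at most $re^{-t_1/4}$ at time $0$. Uniqueness also follows from (4). Denote the initial value of this lift by $S(x)$. Then $|S|\le C_0r^2$, the lift is $S(x(t))$, and $S$ vanishes at the sinks.

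**Integrability.** Integrating the second inequality in (4) and using (3) gives, along any lift in $\Delta$,
$$\int(|P|+|y|)\,dt=O(r).\tag{5}$$
In particular such lifts have finite length and end at singular points.

For $\varepsilon\in W$, define the *skeleton*
$$\mathcal M=(B\times\Delta)\ \cup\ \{(x,S(x)):x\in A\}.$$
It contains the $k+1$ singular points. Write $\langle I\rangle$ for the mean of a function $I$ over these points. A *solution of $XI=G$ on $\mathcal M$* is a function on $\mathcal M$ that is holomorphic and satisfies the equation on each of the two pieces.

**Proposition 4.** *The function $S$ is holomorphic on $A$, and its graph is invariant. Moreover:*

(a) *Every solution of $XI=0$ on $\mathcal M$ is constant. This remains true with $\Delta'$ in place of $\Delta$.*

(b) *For every germ $G$ in the ideal $(P,y)$, there is a unique solution $I_G$ of $XI=G$ on $\mathcal M$ with $\langle I_G\rangle=0$. It is $O(r)$, and it is $O(m)$ at the singular points.*

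(c) *The functions $S$ and $I_G$ continue holomorphically across the cuts from each side. Their germs depend holomorphically on $\varepsilon$, and are unchanged by small changes of $r$.*

*Proof.* Define
$$I^0(x,y)=\int_{-\infty}^0G\,w\,dt\quad\text{on }B\times\Delta,\qquad J^0(x)=-\int_0^\infty G\,w\,dt\quad\text{on }A.$$
The first integral is along the lifted backward track of $(x,y)$. The second is along the lifted forward track of $(x,S(x))$. By (5), both converge and all their truncations are $O(r)$.

Near a sink, forward tracks are orbits. There $S$ and $J^0$ are limits of uniformly bounded holomorphic functions of $(x,\varepsilon)$, so they are holomorphic. The same applies to $I^0$ near a source. Differentiating along orbits gives
$$PS'=F(x,S),\qquad P\,(J^0)'=G(x,S),\qquad XI^0=G .$$
At any other point, the values are obtained by continuing these local solutions along a compact piece of a track. Analytic continuation is unaffected by small deformations of the path. The continuity of tracks therefore proves holomorphy, the three equations, and (c) for $S$, $I^0$ and $J^0$.

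(a) A solution of $XI=0$ is constant along lifts. So it equals $I(u(x),0)$ on the first piece and $I(v(x),0)$ on the second. It thus defines a locally constant function on the connected set $A\cup B=D$.

(b) The function $I^0(x,S(x))-J^0(x)$ has zero derivative on $A\cap B$. Since $H^1(D,\mathbb C)=0$, the Mayer–Vietoris sequence writes it as a difference of locally constant functions on $A$ and on $B$. These functions are constant along tracks, so there are numbers $\kappa_v$, one for each root, with
$$I^0(x,S(x))-J^0(x)=\kappa_{v(x)}-\kappa_{u(x)}\qquad(x\in A\cap B).\tag{6}$$
Normalize them by $\sum\kappa_v=0$. Then $I^0+\kappa_{u(x)}$ and $J^0+\kappa_{v(x)}$ together define $I_G$. It is unique by (a).

Since $D$ is connected, the pairs $\{u(x),v(x)\}$ link all the roots. So the $\kappa_v$ are determined by their sum and by (6) at $k$ suitable interior points. Hence they are $O(r)$, holomorphic in $\varepsilon$, and locally constant in $r$. This completes (c). Finally, they are constant for $r\in[Mm,r_0]$, and taking $r=Mm$ gives $\kappa_v=O(m)$. ∎

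## 5. The modulus

Apply Proposition 4 to two elements of $(P,y)$:
$$N=I_{\lambda-\partial_yF},\qquad T=I_{1/U-1/Q}.$$
The set $A\cap B$ is $D$ minus the roots and the cuts. On $(A\cap B)\times\Delta$ put
$$K(x,y)=\int_{S(x)}^ye^{N(x,\eta)}\,d\eta .$$
Then $\partial_y(XK-\lambda K)=(XN+\partial_yF-\lambda)e^N=0$. Also $XK-\lambda K$ vanishes on the invariant graph of $S$. Hence
$$XK=\lambda K,$$
that is, $(x,K)$ takes $X$ to the model $P\partial_x+\lambda y\partial_y$.

We have $\partial_yK=1+O(r)$ and $K=y+O(r^2)$. So $K(x,\cdot)$ is injective on $\Delta$, and by Rouché's theorem its image contains the disc of radius $r/2$.

On the boundary arc from $p_j$ to $p_{j+1}$, let $\arg(xe^{-2\pi ij/k})$ run from $0$ to $2\pi/k$, and put
$$E_j(x)=(xe^{-2\pi ij/k})^{-a}\exp\left(-\int_\infty^x\Big(\frac\lambda P-\frac ax\Big)dx\right).$$
The integral is single-valued on $|x|>m$, and $E_j$ is holomorphic in $\varepsilon$ near $0$. We have $PE_j'=-\lambda E_j$, so $E_jK$ is a first integral of $X$. At $p_{j+1}$ we have $E_{j+1}=e^{2\pi ia/k}E_j$.

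Let $H_j^+,T_j^+$ denote $E_jK,T$ near the arc from $p_j$ to $q_j$. Let $H_j^-,T_j^-$ denote them near the arc from $q_j$ to $p_{j+1}$. To establish (1) it suffices to work on the fibres over the tips, since each side of (1) is a first integral.

- **At a node tip**, $N$ and $T$ have no jump. So the jump of $K$ is independent of $y$, which gives the first relation.
- **At a saddle tip**, $S$ has no jump. Neither do $N$ and $T$ on the graph of $S$, because they are functions on $\mathcal M$. Thus $H_j^-/H_j^+=1+O(r)$ equals $1$ at $y=S$, and $T_j^+-T_j^-=O(r)$ vanishes there. This gives the other two relations, with $\phi_j$ and $\zeta_j$ holomorphic on $|h|<|E_j(q_j)|r/2$.

This defines the modulus. By Proposition 4(c), its germ at $h=0$ is independent of $r\in[Mm,r_0]$. A rotation by $e^{2\pi il/k}$ shifts the index $j$ by $l$.

**Proof of (A).** Fix $r$. The tips do not depend on $\varepsilon$, so boundedness and holomorphy follow from Proposition 4. For the limit, it suffices to treat $S$ and $I_G$ over the tips. Pointwise convergence in $y$ is enough, by Montel's theorem.

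For $\varepsilon=0$, the formulas for $S$ and $I^0$ still make sense. The approximations to $S$ converge uniformly in $\varepsilon$, so the continuity of tracks gives the continuity of $S$ at $\varepsilon=0$.

For $I^0$, let $0<\rho<r$. When $\varepsilon=0$, the lifted backward track is in the interior of $D_\rho\times\{|y|<\rho\}$ at some time $t_0<0$. The same then holds for small $\varepsilon\in W$. By Lemma 3 and (4) with radius $\rho$, it stays there for $t\le t_0$. By (5), that part contributes $O(\rho)$ to $I^0$. The integral over $[t_0,0]$ is continuous at $\varepsilon=0$, hence so is $I^0$. Since $\kappa_v=O(m)$, the function $I_G$ has the same limit.

Finally, let $\varepsilon=0$ and let $\omega$ range over the open sector $|\arg\omega|<\pi/4$, with arbitrary modulus. A track from a tip is a half-orbit, possibly preceded by a fixed side. So $S$ and $I^0$ there are limits of bounded holomorphic functions of $\omega$. They are unchanged when $\omega$ is multiplied by a positive number, so they are constant in $\omega$. ∎

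**Remark (comparison with earlier definitions).** The shape of the sectors plays no role. Let $\hat K$ be a bounded solution of $X\hat K=\lambda\hat K$ above a path as in (3), defined for all $t\in\mathbb R$. Expand $\hat K=\sum\alpha_n(x)K^n$. Each $\alpha_n$ is bounded and satisfies $\dot\alpha_n=(1-n)w\lambda\alpha_n$. Hence $\alpha_1$ is constant and the other coefficients vanish. In the same way, bounded first integrals are constant.

The first integrals of [RT], and those of [MR] at $\varepsilon=0$, come from bounded sectorial normalizations. They therefore agree with ours up to constant factors, and the normalization in (1) makes these factors equal. The time functions agree up to additive constants. This remark is not used below.

## 6. Classification for a fixed parameter

Consider two families with $a=\tilde a$. In the conjugacy case assume also $Q=\tilde Q$. We look for a map $\mathbf g=(x,g(x,y))$, and in the conjugacy case also a function $f$, such that
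$$Xg=\tilde F\circ\mathbf g,\qquad\partial_yg\ne0,\tag{7}$$
$$Xf=\frac1U-\frac1{\tilde U\circ\mathbf g}.\tag{8}$$
Equation (7) says that $\mathbf g$ takes $X$ to $\tilde X$. Define the *multiplier*
$$c(g)=\exp\langle\log\partial_yg\rangle ,$$
using any holomorphic branch of the logarithm.

Fix $\beta\ge1$ and put $\Delta'=\{|y|<r/(4\beta)\}$. Take $r$ so small that $C_0r^2<r/(4\beta)$ and $|K-y|<r/(4\beta)$. Statements in brackets refer to the conjugacy case.

**Proposition 5.** *Fix $\varepsilon\in W$ with $Mm\le r$.*

(a) *Let a holomorphic $g:D\times\Delta'\to\Delta$ satisfy (7) [and let a holomorphic $f$ satisfy (8)]. Then*
$$\tilde K\circ\mathbf g=c(g)K\qquad\big[\,T-\tilde T\circ\mathbf g=f-\langle f\rangle\,\big].\tag{9}$$
*In particular $\tilde\mu=c(g)\cdot\mu$, and $c(g)$ determines $g$ [and $f-\langle f\rangle$].*

(b) *Conversely, if $\tilde\mu=c\cdot\mu$ and $0<|c|\le\beta$, then such a $g$ [and $f$] exists, with $c(g)=c$ and $\partial_yg=ce^{O(r)}$ [and $f=O(r)$].*

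*Proof.* (a) The map $\mathbf g$ takes lifts to lifts. So it fixes the singular points and takes the graph of $S$ to the graph of $\tilde S$.

Differentiating (7) gives $X\log\partial_yg=(\partial_y\tilde F)\circ\mathbf g-\partial_yF$. Hence $X$ annihilates
$$\tilde N\circ\mathbf g+\log\partial_yg-N$$
on the skeleton. By Proposition 4(a), this function equals its mean, which is $\langle\log\partial_yg\rangle$. Exponentiating gives $\partial_y(\tilde K\circ\mathbf g)=c(g)\,\partial_yK$. Integrating from $S(x)$ gives the first identity. For the second, apply Proposition 4(a) to $T-\tilde T\circ\mathbf g-f$.

(b) We have $|cK|<r/2$ for $y\in\Delta'$. So we can define $g$ and $f$ on $(A\cap B)\times\Delta'$ by
$$\tilde K\circ\mathbf g=cK,\qquad f=T-\tilde T\circ\mathbf g .$$
They satisfy (7), (8) and the stated estimates, and $|g|\le r/2+O(r^2)$.

Along each cut they have two holomorphic determinations. By (1) and $\tilde\mu=c\cdot\mu$, these agree near the point $(x,S(x))$ over the tip. By the identity theorem they agree on the product of the whole cut with $\Delta'$. Being bounded, $g$ and $f$ also extend across the fibres over the roots. Finally, $c(g)=c$ by (a). ∎

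## 7. Reduction to maps preserving $x$ and $\varepsilon$

The next lemma is the part of Kostov's theorem, with uniqueness, that concerns polar parts. The triangular system in its proof also appears in [KR].

**Lemma 6.** *Let $\ell\in\mathbb C\{x,\varepsilon\}$ be a unit and let $\sigma\ne0$. Consider triples $(\varphi,\tilde\varepsilon,\tilde a)$ depending holomorphically on $\varepsilon$, where $\varphi$ is a polynomial in $x$ of degree at most $k$. Require that $\varphi=\sigma x+O(x^2)$ and $\tilde\varepsilon=0$ at $\varepsilon=0$, and that*
$$\varphi^*\Big(\frac{1+\tilde ax^k}{P_{\tilde\varepsilon}}\,dx\Big)-\frac{\ell}{P_\varepsilon}\,dx$$
*be holomorphic. There is exactly one such triple if $\sigma^k\ell(0)=1$, and none otherwise.*

*Proof.* The last condition is equivalent to
$$(1+\tilde a\varphi^k)\,\varphi'P_\varepsilon-\ell\,P_{\tilde\varepsilon}(\varphi)\equiv0\pmod{P_\varepsilon^2},\tag{10}$$
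because either condition forces $P_{\tilde\varepsilon}(\varphi)$ to be a unit times $P_\varepsilon$. By Weierstrass division, (10) is a holomorphic system of $2k+2$ equations in $2k+2$ unknowns.

At $\varepsilon=0$ it is triangular. The coefficient of $x^{k+1}$ gives $\sigma^k\ell(0)=1$. For $2\le j\le k$, the coefficient of $x^{k+j}$ determines the $j$-th coefficient of $\varphi$, which enters with the factor $j-k-1$. The coefficient of $x^{2k+1}$ determines $\tilde a$.

At this solution the linearized system is
$$\dot a\,\varphi^k\varphi'x^{k+1}+x^{k+1}\big((1+\tilde a\varphi^k)\dot\varphi\big)'-(k+1)\ell\varphi^k\dot\varphi-\ell\dot P(\varphi)\equiv0\pmod{x^{2k+2}},$$
with $\deg\dot P<k$ and $\deg\dot\varphi\le k$. Reducing modulo $x^k$ gives $\dot P=0$. A lowest term $\alpha x^j$ of $\dot\varphi$ would then contribute the lowest term $(j-k-1)\alpha x^{k+j}$, so $\dot\varphi=0$. Then $\dot a=0$. The implicit function theorem now applies. ∎

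**Lemma 7.** *Two prepared families are orbitally equivalent if and only if, after a rotation, $a=\tilde a$ and (7) has a solution $g\in\mathbb C\{x,y,\varepsilon\}$ with $g(0)=0$. They are conjugate if and only if the rotation and $g$ can be chosen so that (8) also has a solution $f\in\mathbb C\{x,y,\varepsilon\}$. In that case $Q=\tilde Q$.*

*Proof.* A solution of (7) is an orbital equivalence. Conversely, let $(\Psi,\tilde\varepsilon)$ be an orbital equivalence, with $\Psi=(\Psi_1,\Psi_2)$.

*The parameter.* Let $\varphi$ be the remainder of $\Psi_1|_{y=0}$ modulo $P$. It maps roots to roots. Also $\varphi'(0)\ne0$ at $\varepsilon=0$, since the $x$-axis is the kernel of both linear parts.

For small $\varepsilon\in\Sigma$, the ratio of the large eigenvalue to the small one at $(v,0)$ is $\lambda(v)/P'(v)$. This ratio is preserved by $\Psi$, and it is the residue of $\lambda\,dx/P$ at $v$. As $\Sigma$ is dense, $(\varphi,\tilde\varepsilon,\tilde a(\tilde\varepsilon))$ is a triple as in Lemma 6 with $\ell=\lambda$. Each rotation also gives such a triple. By uniqueness, after a rotation we have $\varphi=x$, $\tilde\varepsilon=\varepsilon$ and $\tilde a=a$.

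*The fibres over the roots.* Now $X\Psi_1=\eta\,P(\Psi_1)$ for a unit $\eta$. For a root $v$, the function $\chi(y)=\Psi_1(v,y)-v$ vanishes at $0$ and satisfies $F(v,y)\chi'=\eta P(v+\chi)$. If it had finite order $n\ge1$, then $n\lambda(v)=\eta(v,0)P'(v)$, which is impossible for small $\varepsilon$. Hence $P$ divides $\Psi_1-x$.

*The coordinate $x$.* Let $\Phi^t$ be the flow of $X$. For a germ $\tau$ put $\Phi^\tau(p)=\Phi^{\tau(p)}(p)$. This is a germ of biholomorphism, because $X(0)=0$, and
$$D\Phi^\tau(X)=(1+X\tau)\,X\circ\Phi^\tau .\tag{11}$$
The first component of $\Phi^t$ has the form $x+P\,e(x,t,\varepsilon)$, with $e(0,t,0)=t$ for every $t\in\mathbb C$. So we can solve $e(x,\tau,\varepsilon)=(\Psi_1-x)/P$ for $\tau$. Then $\Psi=\mathbf g\circ\Phi^\tau$, where $\mathbf g$ is an orbital equivalence preserving $x$. Since $Xx=\tilde Xx=P$, it satisfies (7).

*Time.* Put $V=\tilde U\circ\mathbf g$. By (11), $\mathbf g\circ\Phi^\tau$ is a conjugacy exactly when $(1+X\tau)/(V\circ\Phi^\tau)=1/U$. By the implicit function theorem, the formula
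$$f(p)=\int_0^{\tau(p)}\frac{dt}{V(\Phi^t(p))}$$
is a bijection between germs $\tau$ and germs $f$. It gives $Xf=(1+X\tau)/(V\circ\Phi^\tau)-1/V$. The conjugacy condition is therefore (8). Evaluating (8) at the $k+1$ singular points gives $Q=\tilde Q$. ∎

## 8. Proof of (B)

**1 ⇒ 2.** Take the germs $g$ [and $f$] from Lemma 7. Since $g$ vanishes at the singular points, $|g|\le\beta(|y|+|P|)$ for some $\beta\ge1$. So $g$ maps $D\times\Delta'$ into $\Delta$ when $r$ is small. The modulus does not depend on $r$, so Proposition 5(a) gives $\tilde\mu^i=c(g)\cdot\mu^i$ for every $i$. The multiplier
$$c(g)=\exp\left(\frac1{2\pi i(k+1)}\oint_{\partial D}\log\partial_yg(x,0)\,\frac{P'}{P}\,dx\right)$$
is a unit of $\mathbb C\{\varepsilon\}$.

**2 ⇒ 3** is trivial.

**3 ⇒ 2.** Choose $r$ as in §6, and a small ball $\mathcal E$ of parameters on which $Mm\le r$. Call $c$ *admissible at $\varepsilon$* if $1/\beta\le|c|\le\beta$ and $\tilde\mu^i_\varepsilon=c\cdot\mu^i_\varepsilon$. By Proposition 5, this equality means that $c$ is the multiplier of a solution of (7) [and (8)]. So it does not depend on which $W_i\ni\varepsilon$ is used.

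Regard the modulus as a list of coefficients, each multiplied by a power of $c$ called its *weight*. The $b_j$ have weight $1$, and the coefficients of $h^l$ have weight $-l$. On a component $\Omega$ of $W_i\cap\mathcal E$, let $n\ge0$ be the greatest common divisor of the weights of those coefficients of $\mu^i$ that do not vanish identically.

A number $\theta$ with $|\theta|=1$ fixes $\mu^i$ throughout a nonempty open subset of $\Omega$ exactly when $\theta^n=1$. By the first paragraph, applied to the pair $(Z,Z)$, overlapping components have the same $n$. Since $\Sigma\cap\mathcal E$ is connected, all components do.

If $n=0$, both moduli vanish and we take $c=1$. Otherwise write $n$ as an integer combination of finitely many of these weights. Off the zeros of the corresponding coefficients, all admissible $c$ have the same $n$-th power. This power is a Laurent monomial in the ratios of the coefficients of $\tilde\mu^i$ and $\mu^i$, so it is holomorphic. Its modulus lies in $[\beta^{-n},\beta^n]$.

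By Riemann's extension theorem these functions extend to the components $\Omega$. They agree on overlaps, and so extend to a nonvanishing holomorphic function on $\mathcal E$. Let $c(\varepsilon)$ be a holomorphic $n$-th root of it. On a dense set, $c(\varepsilon)$ differs from an admissible number by an $n$-th root of unity, so it is admissible. By continuity it is admissible on all of $\Sigma\cap\mathcal E$.

**2 ⇒ 1.** Choose $\beta\ge1$ bounding $|c|$ and $1/|c|$, and then choose $r$ and $\mathcal E$ as above. For $\varepsilon\in W_i\cap\mathcal E$, Proposition 5(b) gives $g_\varepsilon$ with multiplier $c(\varepsilon)$ [and $f_\varepsilon$, which we normalize by $\langle f_\varepsilon\rangle=0$]. By Proposition 5(a), they do not depend on $i$.

They are uniformly bounded. By (9) and Proposition 4(c), they are holomorphic in $(y,\varepsilon)$ for $x\in\partial D$. Cauchy's formula in $x$ then shows that they are holomorphic in $(x,y,\varepsilon)$ over $\Sigma\cap\mathcal E$. Hence they extend across the discriminant to all of $\mathcal E$.

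Equations (7) and (8), the lower bound on $|\partial_yg|$, and the vanishing of $g$ at the singular points all persist. Lemma 7 completes the proof. ∎

## 9. Generic unfoldings can be prepared

An unfolding of a codimension $k$ saddle-node is *generic* if, in suitable coordinates and parameters, its two components generate the ideal $(P_\varepsilon(x),y)$. This restates the definition in [RT].

We use one classical fact, the Briot–Bouquet theorem with parameters: at a planar singular point with eigenvalues $|\lambda_1|<|\lambda_2|$, there is a smooth invariant curve tangent to the $\lambda_2$-eigenspace, and it depends holomorphically on parameters.

The singular points $(v,0)$ of the family are parametrized by $v$ and $\varepsilon'=(\varepsilon_1,\dots,\varepsilon_{k-1})$. Their invariant curves are graphs $x=\chi(v,\varepsilon',y)$ with $\chi(v,\varepsilon',0)=v$. Use this equation to take $v$ as the new coordinate $x$.

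The ideal $(P,y)$ is unchanged, and the fibres over the roots are now invariant. So the first component is $UP$ for some $U$. Because the components generate $(P,y)$, the family is
$$U\big(P\partial_x+(PR_0+\ell(x,\varepsilon)y+y^2R_2)\partial_y\big),$$
with $U$ and $\ell$ units.

Take a triple from Lemma 6. Differentiate the relation $P_{\tilde\varepsilon}(\varphi)=\text{unit}\cdot P_\varepsilon$ with respect to $\varepsilon$ at $0$, and reduce modulo $x^k$. This shows that $\varepsilon\mapsto\tilde\varepsilon$ has injective differential, so it is a change of parameter.

In the coordinate $\tilde x=\varphi(x)$ we have
$$\frac{\ell\,dx}{P_\varepsilon}=\frac{(1+\tilde a\tilde x^k)\,d\tilde x}{P_{\tilde\varepsilon}}+d\psi$$
with $\psi$ holomorphic. The substitution $\tilde y=e^{-\psi}y$ gives a prepared family. The theorem therefore classifies all generic unfoldings.
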